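# Drift estimation without a model for the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of the drift of a stochastic differential equation from one long trajectory, when the correlation structure of the noise is unknown. For a nonparametric class of noises, which contains elliptic Itô integrals, all fractional Brownian motions and physical Brownian motion, we find every drift compatible with the law of the solution. The drift is unique, up to an additive constant, exactly when the equation has no autonomous linear subsystem. For Gaussian noise and contractive drifts we construct a single estimator that is asymptotically normal at rate $\sqrt T$ and Lipschitz in the observed path, uniformly in $T$. At Brownian noise we compute the information lost by not knowing the noise.

## 1. Introduction

Let $Z$ be a $d$-dimensional process with stationary increments, and consider

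$$dX_t=b(X_t)\,dt+dZ_t. \tag{1.1}$$

We observe $X$ on $[0,T]$ and wish to estimate the drift, often in the form $b=b_A:=h(\cdot)A$. Here $A$ lies in a finite-dimensional Euclidean space $\mathbb V$ and $h:\mathbb R^d\to L(\mathbb V,\mathbb R^d)$ is Lipschitz.

When $dZ=\Sigma(X)\,dW$, the standard tool is the maximum likelihood estimator (MLE). Diehl, Friz and Mai [7] asked what becomes of it when the noise is misspecified. They showed that the MLE is continuous in rough path metric but not in uniform norm, and that it behaves continuously as the Hurst index of a fractional noise tends to $1/2$. For physical Brownian motion in a magnetic field they found that it needs a correction depending on the field. These results concern noises close to a known one. We ask whether the noise has to be known at all. The simplest example suggests that it does.

**Example 1** (Scalar Ornstein–Uhlenbeck process). Let $X$ be the stationary solution of $dX=AX\,dt+dW$, with $A<0$. For any $\tilde A<0$, the same process solves $dX=\tilde AX\,dt+d\tilde Z$, where $\tilde Z=W+(A-\tilde A)\int X\,dt$. This is a Gaussian noise with spectral density $(\omega^2+\tilde A^2)/(\omega^2+A^2)$. If the spectrum of the noise is free, the data say nothing about the value of $A<0$.

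We shall see that this example, and its copies inside larger systems, is the only obstruction. Our questions are the following.

- **(Q1)** When does the law of $X$ determine $b$, if the spectrum of $Z$ is unknown?
- **(Q2)** Can $A$ then be recovered from one path, and at the usual rate $\sqrt T$?
- **(Q3)** Can the estimator be stable in uniform norm, so that no Lévy area has to be measured?
- **(Q4)** If the noise is in fact Brownian, how much precision is lost relative to the MLE?

Theorem 6 in Section 4 answers (Q1) by a complete classification. It assumes no Gaussianity, contractivity or ergodicity. Theorem 7 gives a consistent procedure for ergodic systems in this class, and Theorem 8 answers (Q2) and (Q3) for Gaussian noise and contractive drifts. Section 2 describes the obstruction, Section 3 recalls what we need from prediction theory, and the proofs are in Section 5. Question (Q4) is answered in Section 6. In Section 7 we return to the two noises considered in [7].

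The earlier work we know of keeps a model for the noise. For fractional noise there are likelihood methods [15], methods based on the invariant measure [18], extensions to an unknown Hurst index [12] and rough path estimators [20]; see the survey [2]. Filtered data remove the bias of the MLE in the limit of vanishing correlation time [1, 19]. Closest in purpose are [24] and [6], which fit a nonlinear drift together with a hidden noise of Ornstein–Uhlenbeck type. Example 1 is a continuous-time form of the common factor problem of econometrics [13]. Our second estimator combines the characteristic function test of Gaussianity of Epps [8] with the method of infinitely many moments [4]. We know of no earlier identification theorem, or $\sqrt T$-consistent estimator, for (1.1) with the spectrum of the noise left free.

## 2. A first step: Linear factors

All drifts are Lipschitz. Unless an initial value is specified, $X=(X_t)_{t\in\mathbb R}$ is stationary and square integrable, with continuous paths. We realize it on path space, with shifts $\tau_t$ and natural filtration $(\mathcal F_t)$. Every drift $b$ then defines a noise

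$$Z_t=X_t-X_0-\int_0^tb(X_s)\,ds.$$

For $\varphi\in\mathcal D:=C_c^\infty(\mathbb R;\mathbb R^d)$ put $Z(\varphi)=\int\varphi\cdot dZ=-\int\varphi'\cdot Z\,dt$. For a stationary process $\xi$ put $\xi(\varphi)=\int\varphi\cdot\xi\,dt$. With $\hat\varphi(\omega)=\int e^{i\omega t}\varphi(t)\,dt$, we say that $Z$ has *spectral density* $f$ if

$$\operatorname{Var}Z(\varphi)=\|\varphi\|_f^2:=\frac1{2\pi}\int\hat\varphi^*f\hat\varphi\,d\omega .$$

The spectral density $f_\xi$ of $\xi$ is defined in the same way. The mean of $Z$ is arbitrary, so at best $b$ is determined up to a constant.

The *linear past* $\mathcal H_t$ is the closed span in $L^2$ of the constants and of the $Z(\varphi)$ with $\varphi$ supported in $(-\infty,t)$. We write $\mathcal H=\mathcal H_\infty$. A random vector belongs to such a space if its entries do.

**Definition 2.** A subspace $L\subset\mathbb R^d$ is a *linear factor* of $b$ if, for every $\lambda\in L$, the function $\lambda\cdot b$ is affine with gradient in $L$. Sums of linear factors are linear factors, so there is a largest one, $L(b)$.

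If the rows of $P$ form a basis of a linear factor, then $Pb(x)=MPx+\text{const}$ for a square matrix $M$. Unless stated otherwise, $P$ and $M$ refer to $L(b)$. We set

$$\mathcal G(b)=\{x\mapsto GPx+c:\ G\text{ a matrix},\ c\in\mathbb R^d\}.$$

If $L(b)=\{0\}$, this is the set of constants. In dimension one that is the case for every nonaffine $b$. In dimension two, $b=(\sin x_1-2x_1,\ x_1-x_2)$ has $L(b)=\{0\}$, while $b=(-x_1,\ \sin x_1-x_2)$ has $L(b)=\mathbb Re_1$.

A matrix is *stable* if its eigenvalues have negative real parts.

**Proposition 3.** *Let $\tilde b(x)=b(x)+GPx+c$, and suppose that $M$ and $M+PG$ are stable. Then $PX_t\in\mathcal H_t$, and the noises $Z,\tilde Z$ defined by $b,\tilde b$ have the same linear past at all times. If $Z$ has spectral density $f$, then $\tilde Z$ has spectral density $K^*fK$, where $K$ and $K^{-1}$ are bounded. If $Z$ is Gaussian, so is $\tilde Z$.*

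*Proof.* By stationarity, $PX_t=\text{const}+\int_{-\infty}^te^{M(t-s)}P\,dZ_s\in\mathcal H_t$. Since $d\tilde Z=dZ-(GPX+c)\,dt$, we get $\tilde{\mathcal H}_t\subset\mathcal H_t$, and Gaussianity is preserved. The same argument with $M+PG$ gives the reverse inclusion. The transfer function is $K(\omega)=I-P^\top(i\omega-M^\top)^{-1}G^\top$. It tends to $I$ at infinity, and its determinant $\det(i\omega-M-PG)/\det(i\omega-M)$ does not vanish. ∎

## 3. Brief review of linear prediction

Some restriction on the noise is necessary, since every drift defines one.

**Definition 4.** The process $X$ is *admissible for $b$* if the noise defined by $b$ has the following properties.

- **(N1)** It has a spectral density, and for some $\beta\in[0,2]$, $\gamma\in[0,1)$ and $c>0$,
$$f(\omega)\ge c\min(|\omega|^\gamma,|\omega|^{-\beta})\,I\quad\text{a.e.},\qquad\int_{|\omega|>1}|\omega|^{\beta-2}\operatorname{tr}f(\omega)\,d\omega<\infty.$$
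- **(N2)** Its best predictor is linear: $\mathbb E[Z(\varphi)\mid\mathcal F_0]\in\mathcal H_0$ for all $\varphi\in\mathcal D$.
- **(N3)** Given $\mathcal F_0$, the path $Z|_{[0,1]}$ has almost surely full support in the space $C_0$ of continuous paths starting at $0$.

The statistician knows neither $f$ nor the exponents, and $f$ need not be continuous. Condition (N2) is classical in time series analysis [11], and (N3) is the conditional full support property of [9]. It is equivalent to the same property of $X$, so it does not depend on $b$.

**Test functions.** Let $Z^\circ$ be the centered noise. The space $\mathcal D$ is dense for $\|\cdot\|_F$ whenever $F$ is a spectral density. Hence $\varphi\mapsto Z^\circ(\varphi)$ extends to an isometry from $\{\|\varphi\|_f<\infty\}$ onto the centered part of $\mathcal H$. The smaller space $\mathcal D_0=\{\psi':\psi\in\mathcal D\}$ is also dense: subtract from $\varphi$ the average of its translates over $[0,n]$, and use dominated convergence.

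By (N1), $\|\chi\|_{f^{-1}}<\infty$ for $\chi\in\mathcal D$. The Cauchy–Schwarz inequality gives

$$\Big|\int\bar\chi\cdot\varphi\,dt\Big|\le\|\chi\|_{f^{-1}}\|\varphi\|_f. \tag{3.1}$$

Subtracting from $\varphi$ test functions supported in the past, we obtain

$$\Big|\int\bar\chi\cdot\varphi\,dt\Big|\le\|\chi\|_{f^{-1}}\operatorname{dist}(Z^\circ(\varphi),\mathcal H_t)\qquad\text{if }\operatorname{supp}\chi\subset(t,\infty). \tag{3.2}$$

**Innovations.** We use the canonical moving average representation [21, Chapter III]. Consider a centered, mean-square continuous stationary process in $\mathbb R^d$ with a spectral density $F$ satisfying $\int\log\det F\,(1+\omega^2)^{-1}d\omega>-\infty$. Its linear past coincides, at all times, with that of a $d$-dimensional process $W$ with orthonormal increments, which is covariant under the shifts.

By (N1), this applies to $\int_{-\infty}^te^{-(t-s)}dZ^\circ_s$. Thus $\mathcal H_t$ is spanned by the constants and the increments of $W$ before $t$. The two isometries $Z^\circ$ and $W$ commute with shifts, so they differ by a Fourier multiplier $\Lambda$:

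$$W(u)=Z^\circ(\Lambda u),\qquad\widehat{\Lambda u}=\ell\hat u,\qquad\|\ell(\omega)\|^2=\|f(\omega)^{-1}\|\le C\max(|\omega|^{-\gamma},|\omega|^\beta). \tag{3.3}$$

The matrix $\ell$ is invertible a.e. Under (N2), conditioning on $\mathcal F_s$ acts on $\mathcal H$ as the projection onto $\mathcal H_s$. Hence the increments of $W$ are $(\mathcal F_t)$-martingale differences.

**Example 5.** (a) Let $X$ be a stationary diffusion, with $dZ=\Sigma(X)\,dB$ for a Brownian motion $B$ and a bounded, Lipschitz, uniformly elliptic $\Sigma$. Then $f$ is a positive definite constant and $Z$ is a martingale. Property (N3) is the support theorem [22]. So $X$ is admissible.

(b) Let $Z$ be Gaussian and satisfy (N1). Suppose that the past of $X$ and the future of $Z$ are conditionally independent given the past of $Z$, which is the usual notion of solution [10]. Then (N2) holds, and $Z^+=Z-\mathbb E[Z\mid\mathcal F_0]$ is a centered Gaussian element of $C_0$ independent of $\mathcal F_0$. If its support were a proper subspace, a nonzero measure $\nu$ on $(0,1]$ would annihilate it. Then $Z(\varphi)\in\mathcal H_0$ for $\varphi(s)=\nu([s,1])1_{(0,1]}(s)$, and (3.2) forces $\nu=0$. So (N3) holds; compare [5].

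**Contractive drifts.** Call $b$ *contractive* if $(x-y)\cdot(b(x)-b(y))\le-\kappa|x-y|^2$ for some $\kappa>0$. Two solutions with the same noise then approach each other at rate $e^{-\kappa t}$. The solutions started from $0$ at time $-n$ are bounded in $L^2$, as one sees by subtracting $\int_{-\infty}^te^{-(t-s)}dZ_s$. They therefore converge to the unique stationary solution, which is a function of the past of the noise.

If moreover $Z$ is Gaussian and satisfies (N1), this solution is admissible, and $(\mathcal F_t)$ is generated by the increments of the Brownian motion $W$. The shift is then ergodic, and $(\eta\circ\tau_t)$ has a spectral density for every $\eta\in L^2$, because the shift acts by translation on each Wiener chaos.

## 4. Main results

**Theorem 6** (Identification). *Let $X$ be admissible for $b$. Then $M$ is stable, and $X$ is admissible for another drift $\tilde b$ if and only if*

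$$\tilde b(x)=b(x)+GPx+c\qquad\text{with }M+PG\text{ stable}.$$

*In particular, the law of $X$ determines the drift up to an additive constant if and only if $L(b)=\{0\}$.*

We turn to estimation. The true parameter $A_0$ lies in a known compact set $\Theta\subset\mathbb V$, and we assume

$$h(\cdot)v\notin\mathcal G(b_{A_0})\qquad\text{for all }v\ne0. \tag{I}$$

If (I) fails, Theorem 6 shows that $A_0$ cannot be told apart from $A_0+\varepsilon v$ for small $\varepsilon$. If $L(b_{A_0})=\{0\}$, condition (I) only says that no $h(\cdot)v$ with $v\neq 0$ is constant.

Both of our estimators use the residual of an observed path $x$,

$$Z^A(\varphi)=-\int\big(\varphi'(t)\cdot x_t+\varphi(t)\cdot h(x_t)A\big)\,dt,$$

which involves no stochastic integral. Fix a sequence $(\psi_j)$ in $\mathcal D$ such that, for each bounded open interval, the $\psi_j$ supported in it are $C^2$-dense among the test functions supported in it. Fix weights $w_j>0$ with

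$$\sum_jw_jN_j^4<\infty,\qquad N_j=1+\|\psi_j\|_{L^1}+\|\psi_j'\|_{L^1}+\|\psi_j''\|_{L^1}.$$

The first estimator asks that the residual be linearly predictable. Let $(\Phi_k)$ enumerate the sines and cosines of the finite sums $\sum_i\lambda_i\cdot X_{-s_i}$, with rational $\lambda_i$ and rational $s_i\ge0$. For $j\le p$, regress $Z^A(\psi_j(\cdot-t))$ in two ways:

- on a constant and the $Z^A(\psi_k(\cdot-t))$ with $k\le p$ and $\operatorname{supp}\psi_k\subset(-\infty,0)$;
- on the $\Phi_k\circ\tau_t$ with $k\le p$.

Average the squared errors over the times $t$ for which all these variables are observed, and add $1/p$ times the squared norm of the coefficients. Call the two minimal values $\hat e_{j,p}(A)$ and $\hat e'_{j,p}(A)$. Let $\check A_{p,T}$ minimize $\sum_{j\le p}w_j(\hat e_{j,p}-\hat e'_{j,p})$ over $\Theta$.

**Theorem 7** (Recovery from one path). *Let $X$ be ergodic and admissible for $b_{A_0}$, and let $h(X)$ have a spectral density. Under (I),*

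$$\lim_{p\to\infty}\limsup_{T\to\infty}|\check A_{p,T}-A_0|=0\qquad\text{almost surely}.$$

The second estimator asks that the residual be Gaussian. Let $\operatorname{supp}\psi_j\subset[-L_j,L_j]$, and let $\langle\cdot\rangle$ denote the average over $t\in[L_j,T-L_j]$. Put

$$Y^A_{j,t}=Z^A(\psi_j'(\cdot-t)),\qquad m_{j,T}(A)=\big\langle e^{iY_j^A}\big\rangle-\exp\big(-\tfrac12\langle(Y_j^A)^2\rangle\big),$$

with $m_{j,T}=0$ if $T<4L_j$. We regard $m_T=(m_{j,T})_j$ as an element of the real Hilbert space with squared norm $\sum_jw_j|m_j|^2$. Any fixed equivalent Hilbert norm may be used instead. Define

$$\hat A_T(x)\in\operatorname*{argmin}_{A\in\Theta}\|m_T(A)\|^2 .$$

We measure paths by $\|x\|_T=(T^{-1}\int_0^T|x_t|^2dt)^{1/2}$, which is at most the uniform norm.

**Theorem 8** (Gaussian noise). *Let $Z$ be a continuous Gaussian process with stationary increments that satisfies (N1) and $\operatorname{tr}f(\omega)\le C(\omega^{-2}+\omega^2)$. Let $b_A$ be contractive for every $A\in\Theta$, and let $A_0$ be an interior point of $\Theta$ satisfying (I). Let $X$ solve (1.1) with drift $b_{A_0}$, from any initial value. Then:*

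1. *$\hat A_T(X)\to A_0$ almost surely.*
2. *$\sqrt T(\hat A_T(X)-A_0)$ converges in law to a centered Gaussian vector.*
3. *There are constants $\varepsilon,C>0$ such that, almost surely for all large $T$, the minimizer is unique on the ball $\{x:\|x-X\|_T\le\varepsilon\}$, and for all $x,y$ in this ball*
$$|\hat A_T(x)-\hat A_T(y)|\le C\|x-y\|_T.$$

**Remark 9.** The constant in part 3 does not depend on $T$. Parts 1 and 2 therefore extend to imperfect data. For the linear interpolation of samples at mesh $\Delta$, with $X_0\in L^2$, the limit law is unchanged if $T(\Delta^2+\mathbb E|Z_\Delta|^2)\to0$. If the noise is replaced by $Z+E$, where $E$ is any continuous path with $E_0=0$, contractivity shows that the solution moves by $O(\|E\|_T)$. So does the estimate, whatever happens to the Lévy area.

**Remark 10.** Theorem 7 allows multiplicative and non-Gaussian noise, and drifts with several wells, but it gives no rate and no rule for choosing $p$. The rate $\sqrt T$ is proved only under the hypotheses of Theorem 8. Noises whose spectral density decays faster than $\omega^{-2}$ are not covered.

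## 5. Proof of the main results

The proof of Theorem 6 has two steps. If two drifts are compatible with $X$, their difference evaluated along $X$ is a linear functional of the noise (Proposition 15). And the only functions of $X_0$ that are linear in the noise come from linear factors (Lemma 12). In Sections 5.1 and 5.2, $X$ is admissible for $b$.

### 5.1. Observables that are linear in the noise

**Lemma 11.** *The matrix $M$ of any linear factor of $b$ is stable.*

*Proof.* Suppose that $\lambda^\top M=a\lambda^\top$, with $\lambda\ne0$ complex and $\operatorname{Re}a\ge0$. Then $\zeta_t=\lambda^\top PX_t$ satisfies

$$\zeta_t=e^{at}\zeta_0+\text{const}+Z(\varphi_t),\qquad\varphi_t(s)=e^{a(t-s)}1_{[0,t]}(s)P^\top\lambda.$$

By (N2), $\operatorname{dist}(Z(\varphi_t),\mathcal H_0)=\|\zeta_t-\mathbb E[\zeta_t\mid\mathcal F_0]\|_{L^2}\le\|\zeta_0\|_{L^2}$.

Apply (3.2) with $\chi(s)=e^{-is\operatorname{Im}a}\chi_0(s/t)P^\top\lambda$, where $\chi_0\ge0$ is a bump function in $(0,1)$. The left side of (3.2) is at least $ct$. Since $\|f^{-1}(\omega)\|\le C(|\omega|^{-\gamma}+\omega^2)$, a change of variables gives $\|\chi\|_{f^{-1}}^2\le Ct^{1+\gamma}$ for $t\ge1$. The distance is therefore at least $ct^{(1-\gamma)/2}$, which is unbounded. This is a contradiction. ∎

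**Lemma 12.** *Let $g:\mathbb R^d\to\mathbb R^d$ be Lipschitz. Then $g(X_0)\in\mathcal H$ if and only if $g\in\mathcal G(b)$.*

*Proof.* Sufficiency follows from Lemma 11 and Proposition 3. For necessity we treat one coordinate at a time, so let $g$ be scalar.

By (N2), $g(X_0)\in\mathcal H_0$. Hence $g(X_0)=\lim(c_n+Z(\theta_n))$ in $L^2$, with $\theta_n\in\mathcal D$ supported in $(-\infty,0)$. For $\rho\in C_c^\infty(0,1)$, stationarity gives

$$\int\rho(t)g(X_t)\,dt=\lim_n\Big(c_n\int\rho\,dt-\int_{-\infty}^1(\rho*\theta_n)'(t)\cdot Z_t\,dt\Big).$$

The sequence $(\theta_n)$ is Cauchy for $\|\cdot\|_f$. By (3.1), $(\rho*\theta_n)'$ converges uniformly to a continuous function $\vartheta$. The integrals over $(-\infty,0]$ are $\mathcal F_0$-measurable. It follows that

$$\int_0^1\rho(t)g(X_t)\,dt+\int_0^1\vartheta(t)\cdot Z_t\,dt\quad\text{is }\mathcal F_0\text{-measurable}.$$

For $y\in C_0$ let $x^y$ solve $x_t=X_0+\int_0^tb(x_s)\,ds+y_t$. The map $y\mapsto x^y$ is continuous. By (N3), almost surely the functional $\int\rho\,g(x^y)\,dt+\int_0^1\vartheta\cdot y\,dt$ is constant on $C_0$. In particular $y\mapsto\int\rho\,g(x^y)\,dt$ is affine.

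Let $\rho$ run through a sequence approximating the Dirac mass at $1$, and fix an outcome that is good for the whole sequence. Then $y\mapsto g(x_1^y)$ is affine. For $y_t=z(t-1+\varepsilon)_+/\varepsilon$, Gronwall's lemma gives $x_1^y\to x_1^0+z$ as $\varepsilon\to0$. Hence $z\mapsto g(x_1^0+z)$ is affine.

The gradient of $g$ thus lies in $L'=\{\lambda:\lambda\cdot X_0\in\mathcal H\}$. For $\lambda\in L'$,

$$\lambda\cdot b(X_0)=\lim_{t\downarrow0}t^{-1}\lambda\cdot(X_t-X_0-Z_t)\in\mathcal H.$$

By what we have just proved, $\lambda\cdot b$ is affine with gradient in $L'$. So $L'$ is a linear factor, and $L'\subset L(b)$. ∎

### 5.2. Perturbations that keep the predictor linear

We say that $\xi_t=\xi_0\circ\tau_t$ has *finite energy* if it is adapted and has a spectral density with $\int(1+|\omega|^\beta)\operatorname{tr}f_\xi\,d\omega<\infty$.

**Lemma 13.** *If $g$ is Lipschitz and $\xi=g(X)$ has a spectral density, then $\xi$ has finite energy.*

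*Proof.* There is nothing to prove for $\beta=0$. In general $\mathbb E|\xi_t-\xi_0|^2\le C(t^2+\mathbb E|Z_t^\circ|^2)$.

For $0<\beta<2$, the integral $\int|\omega|^\beta\operatorname{tr}f_\xi\,d\omega$ is a constant multiple of $\int_0^\infty t^{-1-\beta}\mathbb E|\xi_t-\xi_0|^2dt$. This is finite because

$$\int_0^1t^{-1-\beta}\,\mathbb E|Z_t^\circ|^2dt\le C\int\min(1,|\omega|^{\beta-2})\operatorname{tr}f\,d\omega<\infty.$$

For $\beta=2$, $f$ is integrable. Then $\mathbb E|\xi_t-\xi_0|^2\le Ct^2$, and Fatou's lemma applies. ∎

We would like to apply the whitening filter $\Lambda$ to $\xi$, but $\ell$ may be unbounded at the origin. We therefore first remove low frequencies. Let

$$Ru(s)=u(s)-\int_s^\infty e^{-(r-s)}u(r)\,dr,\qquad O_t=\int_{-\infty}^te^{-(t-s)}dW_s.$$

The operator $R$ has symbol $i\omega/(1+i\omega)$ and preserves the property of being supported in $(-\infty,t]$. Moreover,

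$$W(Ru)=W(u)-O(u),\qquad R(w-w')=-w'. \tag{5.1}$$

**Lemma 14.** *Let $\xi$ have finite energy, and let $\xi^\circ=\xi-\mathbb E\xi$. There is a centered, stationary, adapted, $L^2$-continuous process $U$, depending linearly on $\xi$, such that*

$$U(u)=\xi^\circ(\Lambda Ru)\quad(u\in\mathcal D),\qquad f_U=\frac{\omega^2}{1+\omega^2}\,\ell^*f_\xi\,\ell. \tag{5.2}$$

*Proof.* By (3.3), the squared norm of the symbol of $\Lambda R$ is at most $C|\omega|^{2-\gamma}$ for $|\omega|\le1$ and at most $C|\omega|^\beta$ for $|\omega|\ge1$. So $f_U$ is integrable, and (5.2) defines a stationary $L^2$-continuous process.

It remains to show that $U$ is adapted. Let $u\in\mathcal D$ be supported in $(-\infty,t]$, and put $\psi=\Lambda Ru$. Then $\hat\psi$ is bounded and integrable. Also $Z^\circ(\psi)=W(Ru)\in\mathcal H_t$, so (3.2) shows that $\psi$ vanishes on $(t,\infty)$. The Fourier transforms of $(1-|s|/n)_+\psi(s)$ are the Fejér means of $\hat\psi$, which converge boundedly and almost everywhere. Since $f_\xi$ is integrable,

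$$U(u)=\lim_n\int_{-\infty}^t(1-|s|/n)_+\,\psi(s)\cdot\xi_s^\circ\,ds\quad\text{in }L^2.$$

Thus $U(u)$ is $\mathcal F_t$-measurable, and by $L^2$-continuity so is $U_t$. ∎

The next proposition is the core of the paper. We state it for sequences because Theorem 7 needs that form.

**Proposition 15.** *Let $\zeta$ be a $d\times q$ matrix-valued process whose columns have finite energy, and let $v_p\to v$ in $\mathbb R^q$. Let $Z^p=Z+\int\zeta v_p\,dt$, and let $\mathcal H^p$ be the closed span of the constants and of all $Z^p(\varphi)$. Suppose that*

$$\operatorname{dist}\big(\mathbb E[Z^p(\varphi)\mid\mathcal F_0],\,\mathcal H^p\big)\to0\qquad\text{for every }\varphi\in\mathcal D.$$

*Then $\zeta_0v\in\mathcal H$.*

*Proof.* Call a sequence $(\eta_p)$ in $L^2$ *good* if $\operatorname{dist}(\eta_p,\mathcal H^p)\to0$. Good sequences form a linear space, closed under shifts and under $L^2$-limits that are uniform in $p$. The sequences $Z^p(\varphi)$ and $\mathbb E[Z^p(\varphi)\mid\mathcal F_s]$ are good.

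*Step 1: the increments of $W$ are good.* Let $U^p$ be the process that Lemma 14 associates with $\zeta v_p$. These processes are bounded and continuous in $L^2$, uniformly in $p$.

For $u\in\mathcal D$, approximate $\Lambda Ru$ by test functions in the norm given by the sum of $f$ and the spectral densities of the columns of $\zeta$. By (5.1) and (5.2),

$$V^p(u):=W(u)+(U^p-O)(u)$$

is a limit of centered variables $Z^p(\varphi)$, uniformly in $p$. So $V^p(u)$ and $\mathbb E[V^p(u)\mid\mathcal F_s]$ are good. A further uniform approximation extends this to indicator functions, that is, to

$$V^p_{s,t}=W_t-W_s+\int_s^t(U_r^p-O_r)\,dr.$$

The increments of $W$ are martingale differences and $U^p-O$ is adapted. Therefore

$$\varepsilon^{-1}\,\mathbb E[V^p_{s,s+\varepsilon}\mid\mathcal F_s]\to U_s^p-O_s\qquad(\varepsilon\downarrow0),$$

uniformly in $p$. Hence $U_s^p-O_s$ is good, and so is its integral over $[s,t]$. Subtracting this from $V^p_{s,t}$ shows that the constant sequence $W_t-W_s$ is good.

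*Step 2: counting dimensions at each frequency.* Let $\zeta^\perp$ be $\zeta$ minus its projection onto $\mathcal H$. The projection commutes with shifts, so $\zeta^\perp$ is stationary and has a spectral density. We have an orthogonal decomposition

$$Z^p(\varphi)=\text{const}+W(u)+(\zeta^\perp v_p)(\varphi),\qquad\hat u=B_p\hat\varphi,$$

where the $d\times d$ matrix $B_p(\omega)$ is affine in $v_p$. The spectral density $S_p(\omega)$ of $\zeta^\perp v_p$ is quadratic in $v_p$. In particular $B_p(\omega)$ is bounded in $p$, and $S_p(\omega)$ converges to the spectral density $S(\omega)$ of $\zeta^\perp v$.

Let $k$ be the Fourier transform of $1_{[0,1]}$, which is nonzero a.e. By Step 1 there are $\varphi_{p,i}\in\mathcal D$, for $1\le i\le d$, such that

$$\int\Big(|B_p\hat\varphi_{p,i}-ke_i|^2+\hat\varphi_{p,i}^*S_p\hat\varphi_{p,i}\Big)\,d\omega\to0.$$

Let $\Psi_p$ be the square matrix with columns $\hat\varphi_{p,i}/k$. Along a subsequence, $B_p\Psi_p\to I$ and $S_p^{1/2}\Psi_p\to0$ a.e. Consequently, for a.e. $\omega$ and large $p$,

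$$S_p^{1/2}=S_p^{1/2}\Psi_p\,(B_p\Psi_p)^{-1}B_p\to0.$$

Thus $S=0$, which means that $\zeta^\perp v=0$. ∎

**Proof of Theorem 6.** The matrix $M$ is stable by Lemma 11. If $\tilde b$ has the stated form, Proposition 3 gives (N1) and (N2) for $\tilde Z$, and (N3) does not depend on the drift.

Conversely, let $X$ be admissible for $\tilde b$, and put $\xi=(b-\tilde b)(X)$. Then $\xi(\varphi)=\tilde Z(\varphi)-Z(\varphi)$, so the spectral measure of $\xi$ is dominated by $2(f+\tilde f)\,d\omega$. By Lemma 13, $\xi$ has finite energy. Property (N2) for $\tilde Z$ allows us to apply Proposition 15 with $\zeta=\xi$ and $v_p=1$. Hence $\xi_0\in\mathcal H$, and Lemma 12 gives $\tilde b(x)=b(x)+GPx+c$.

Now $L(b)$ is a linear factor of $\tilde b$, with matrix $M+PG$, and this matrix is stable by Lemma 11. The last assertion holds because $M+PG$ is stable for all small $G$. ∎

**Proof of Theorem 7.** Let $e_{j,p}(A)$ and $e'_{j,p}(A)$ be the penalized errors with expectations in place of time averages. They are continuous in $A$ and bounded by $CN_j^2$ on $\Theta$. As $p\to\infty$ they decrease to

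$$e_j(A)=\operatorname{dist}(Z^A(\psi_j),\mathcal H_0^A)^2,\qquad e'_j(A)=\mathbb E\operatorname{Var}(Z^A(\psi_j)\mid\mathcal F_0),$$

where $\mathcal H^A_0$ is the linear past of $Z^A$. The second limit is a quadratic polynomial in $A$, so that convergence is uniform on $\Theta$ by Dini's theorem. By Pythagoras,

$$\Delta_j(A):=e_j(A)-e'_j(A)=\operatorname{dist}\big(\mathbb E[Z^A(\psi_j)\mid\mathcal F_0],\mathcal H_0^A\big)^2.$$

Put $Q_p=\sum_{j\le p}w_j(e_{j,p}-e'_{j,p})$. Then $Q_p\ge\sum_{j\le p}w_j\Delta_j-o(1)$ uniformly on $\Theta$, while $Q_p(A_0)\to0$ by (N2). So any minimizers $A_p$ of $Q_p$ satisfy $\Delta_j(A_p)\to0$ for every $j$.

Suppose that $A_p\to A_*$ along a subsequence. The $\psi_j$ are dense, and $\|Z^A(\varphi)\|_{L^2}\le C(\|\varphi\|_{L^1}+\|\varphi'\|_{L^1})$ on $\Theta$. Hence Proposition 15 applies with $\zeta=h(X)$ and $v_p=A_0-A_p$. It gives $h(X_0)(A_0-A_*)\in\mathcal H$, so $A_*=A_0$ by Lemma 12 and (I). Thus the sets of minimizers of $Q_p$ shrink to $\{A_0\}$.

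For fixed $p$, the empirical criterion is a continuous function of $A$ and of finitely many time averages. By the ergodic theorem it converges to $Q_p$ uniformly on $\Theta$, almost surely. Every cluster point of $\check A_{p,T}$ as $T\to\infty$ therefore minimizes $Q_p$. ∎

### 5.3. Gaussian noise

We now assume the hypotheses of Theorem 8. We write $\bar X$ for the stationary solution, and $(\mathcal F_t)$ for its filtration. The space $\mathcal H$ is the sum of the Wiener chaoses of orders $0$ and $1$. For $\varphi\in\mathcal D_0$, the variable $Y=Z(\varphi)$ is centered Gaussian, with some variance $\sigma^2$. Put

$$F_\varphi(y)=e^{iy}-e^{-\sigma^2/2}\big(1+iy-\tfrac12(y^2-\sigma^2)\big).$$

In terms of Wick powers,

$$F_\varphi(Y)=e^{-\sigma^2/2}\sum_{n\ge3}\frac{i^n}{n!}\,{:}Y^n{:}\,,\qquad F_\varphi'(Y)=ie^{-\sigma^2/2}\sum_{n\ge2}\frac{i^n}{n!}\,{:}Y^n{:}\,. \tag{5.3}$$

The following infinitesimal form of Proposition 15 is what yields the rate $\sqrt T$.

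**Lemma 16.** *Let $\xi$ have finite energy. If $\mathbb E[F_\varphi'(Z(\varphi))\,\xi(\varphi)]=0$ for $\varphi=\psi_j'$ and all $j$, then $\xi_0\in\mathcal H$.*

*Proof.* By continuity the hypothesis holds on $\mathcal D_0$. Replacing $\varphi$ by $s\varphi$ and comparing powers of $s$ in (5.3), we get $\mathbb E[{:}Z^\circ(\varphi)^n{:}\,\xi^\circ(\varphi)]=0$ for every $n\ge2$. This identity extends to the closure of $\mathcal D_0$ for $\|\cdot\|_{f+f_\xi}$. For $w\in\mathcal D$, that closure contains $\Lambda w'=-\Lambda R(w-w')$. With $U$ as in Lemma 14 we obtain

$$\mathbb E\big[{:}W(w')^n{:}\ U(w-w')\big]=0,\qquad w\in\mathcal D.$$

Polarization gives

$$\sum_{j=0}^n\mathbb E\Big[{:}\prod_{i\ne j}W(w_i'){:}\ U(w_j-w_j')\Big]=0.$$

Take $w_0$ supported in $(0,\infty)$ and $w_1,\dots,w_n$ supported in $(-\infty,0)$. For $j\ge1$ the integrand is $W(w_0')$ times an $\mathcal F_0$-measurable variable, so its mean is zero. The term $j=0$ therefore vanishes too. Derivatives of test functions on $(-\infty,0)$ are dense in $L^2(-\infty,0)$. Hence $U(w_0-w_0')$ is orthogonal to every $\mathcal F_0$-measurable element of the $n$th chaos.

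Let $U^{(n)}$ and $\xi^{(n)}$ be the projections onto that chaos. They are again related by (5.2), and $U_0^{(n)}$ is $\mathcal F_0$-measurable. The continuous even function $r(t)=\mathbb E[U_0^{(n)}\cdot U_t^{(n)}]$ thus satisfies $r+r'=0$ on $(0,\infty)$, in the sense of distributions. So $r(t)=r(0)e^{-|t|}$. By (5.2) and (3.3), for $|\omega|\le1$,

$$\frac{2r(0)}{1+\omega^2}=\operatorname{tr}f_{U^{(n)}}(\omega)\le C|\omega|^{2-\gamma}\operatorname{tr}f_{\xi^{(n)}}(\omega).$$

Since $f_{\xi^{(n)}}$ is integrable and $|\omega|^{\gamma-2}$ is not, $r(0)=0$. As $\ell$ is invertible a.e., (5.2) gives $\xi^{(n)}=0$. This holds for every $n\ge2$. ∎

**Proof of Theorem 8.** *Step 1: deterministic bounds.* The variable $Y^A_{j,t}$ is affine in $A$, with derivative $-G_{j,t}$, where $G_{j,t}v=\int\psi_j'(s-t)\cdot h(x_s)v\,ds$. Thus

$$D_Am_{j,T}=-i\langle e^{iY}G\rangle-e^{-\langle Y^2\rangle/2}\langle YG\rangle,\qquad Y=Y_j^A,\ G=G_j.$$

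We measure $Y$ and $G$ in the norm $\langle|\cdot|^2\rangle^{1/2}$. By Young's inequality, $G$ has norm at most $CN_j(1+\|x\|_T)$. Likewise $Y$ and $G$ are $CN_j$-Lipschitz functions of $x$ for $\|\cdot\|_T$, when $A$ stays bounded. The maps $Y\mapsto e^{-\langle Y^2\rangle/2}$ and $Y\mapsto e^{-\langle Y^2\rangle/2}Y$ are bounded and Lipschitz.

Recall that $\sum w_jN_j^4<\infty$. For $\|x\|_T$ and $A$ bounded, it follows that, uniformly in $T$:

- $m_T$, $D_Am_T$ and $D_A^2m_T$ are bounded;
- $m_T$ and $D_Am_T$ are Lipschitz in $x$ for $\|\cdot\|_T$.

Now $\|X-\bar X\|_T\to0$. By the ergodic theorem, equicontinuity and dominated convergence, almost surely $m_T\to m$ and $D_Am_T\to D_Am$ uniformly on $\Theta$. Here

$$m_j(A)=\mathbb E e^{iZ^A(\psi_j')}-\exp\big(-\tfrac12\mathbb E Z^A(\psi_j')^2\big),$$

computed along $\bar X$.

*Step 2: $m$ vanishes only at $A_0$.* Clearly $m(A_0)=0$. If $m(A)=0$, then $Z^A(\varphi)$ is Gaussian for all $\varphi\in\mathcal D_0$. The noise $Z^A$ has a spectral density, so by density of $\mathcal D_0$ it is a Gaussian process. Since $b_A$ is contractive, $\mathcal F_0$ is generated by the past of $Z^A$. Hence $\mathbb E[Z^A(\varphi)\mid\mathcal F_0]$ lies in the linear past of $Z^A$. Proposition 15, Lemma 12 and (I) give $A=A_0$. Together with Step 1, this proves part 1.

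*Step 3: $D:=D_Am(A_0)$ is injective.* Let $\xi=h(\bar X)v$, which has finite energy by Lemma 13. Since $\mathbb E\xi(\psi_j')=0$, the formula of Step 1 gives

$$(Dv)_j=-\mathbb E\big[F'_{\psi_j'}(Z(\psi_j'))\,\xi(\psi_j')\big]. \tag{5.4}$$

If $Dv=0$, then $\xi_0\in\mathcal H$ by Lemma 16. So $v=0$ by Lemma 12 and (I).

*Step 4: stability.* The Hessian of $\|m_T\|^2$ is $2(D_Am_T)^*D_Am_T+2(m_T,D_A^2m_T)$. Suppose that $|A-A_0|\le\delta$ and $\|x-X\|_T\le\varepsilon$. By Step 1, both $\|m_T\|$ and $\|D_Am_T-D\|$ are at most $C(\delta+\varepsilon)+o(1)$. By Step 3, for small $\delta,\varepsilon$ and large $T$ the Hessian is bounded below by some $\lambda>0$.

By Steps 1 and 2, after decreasing $\varepsilon$, all minimizers lie in the open ball $|A-A_0|<\delta$, which we take inside $\Theta$. So the minimizer is unique and is a critical point. The gradient of $\|m_T\|^2$ is Lipschitz in $x$, and strong convexity gives $\lambda|\hat A_T(x)-\hat A_T(y)|\le C\|x-y\|_T$. This is part 3.

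*Step 5: the limit law.* Whatever the initial value, $Y_{j,t}:=Y^{A_0}_{j,t}=Z(\psi_j'(\cdot-t))$ is a centered stationary Gaussian process. Its variance $\sigma_j^2$ is at most $CN_j^2$. Its spectral density is at most $C(1+\omega^4)|\hat\psi_j|^2\le CN_j^2$.

The Gaussian Poincaré inequality gives

$$\operatorname{Var}\langle F(Y_j)\rangle\le CN_j^2\,T^{-1}\,\mathbb E|F'(Y_{j,0})|^2.$$

Applying it to $F(y)=e^{iy}$ and to $F(y)=y^2$, we find

$$T\,\mathbb E|m_{j,T}(A_0)|^2\le CN_j^4. \tag{5.5}$$

The integral of $Y_{j,t}$ over an interval is a difference of two shifts of $Z(\psi_j)$, so $\langle Y_j\rangle=O_{\mathbb P}(1/T)$. Expanding the exponential in $m_{j,T}$ around $\sigma_j^2$ then gives

$$m_{j,T}(A_0)=\langle F_{\psi_j'}(Y_j)\rangle+O_{\mathbb P}(1/T). \tag{5.6}$$

We use the Breuer–Major theorem in continuous time [3, 17]. It states that normalized time integrals of square-integrable functions of Hermite rank at least two, of a mean-square continuous stationary Gaussian vector process with square-integrable covariances, are asymptotically Gaussian. The covariances of the $Y_j$ are square integrable, because their spectral densities are bounded and integrable. By (5.3) the ranks are at least three.

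Hence finitely many coordinates of $\sqrt Tm_T(A_0)$ have a joint centered Gaussian limit. By (5.5), $\sqrt Tm_T(A_0)$ converges in law in the Hilbert space. Expanding the first-order condition $(D_Am_T)^*m_T=0$ at $\hat A_T$, we obtain

$$\sqrt T(\hat A_T-A_0)=-(D^*D)^{-1}D^*\sqrt Tm_T(A_0)+o_{\mathbb P}(1). \tag{5.7}$$

This proves part 2. ∎

## 6. The cost of not knowing the noise

Keep the hypotheses of Theorem 8, and suppose that $X_0=x_0$ and $Z=\Sigma W$, with $\Sigma$ constant and invertible. The MLE has asymptotic covariance $I^{-1}$, where $I=\mathbb E[h(\bar X_0)^\top(\Sigma\Sigma^\top)^{-1}h(\bar X_0)]$. Let $h^\perp$ be $h(\bar X_0)$ with its components in the chaoses of orders $0$ and $1$ removed, and put

$$I_*=\mathbb E\big[(h^\perp)^\top(\Sigma\Sigma^\top)^{-1}h^\perp\big].$$

We consider local alternatives in which the parameter is $A_0+v/\sqrt T$ and the noise is the solution $N$, with stationary increments, of

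$$dN_t=T^{-1/2}\big(c+(a*dN)_t\big)\,dt+\Sigma\,dW_t,\qquad(a*dN)_t=\int a(t-s)\,dN_s.$$

Here $c\in\mathbb R^d$ and $a\in C_c^\infty((0,\infty);\mathbb R^{d\times d})$. For large $T$, a Neumann series shows that $N$ exists, is Gaussian and adapted, and has a spectral density bounded above and below.

An estimator $\tilde A_T$ is *regular* if $\sqrt T(\tilde A_T-A_0)-v$ has the same limit law under all these alternatives. In particular, it must acquire no bias of order $T^{-1/2}$ from a small coloring of the noise.

**Theorem 17.** *The matrix $I_*$ is positive definite, and:*

1. *The limit law of every regular estimator has covariance at least $I_*^{-1}$.*
2. *The estimator $\hat A_T$ is regular. For every $\varepsilon>0$, the Hilbert norm in its definition can be chosen so that its asymptotic covariance is at most $I_*^{-1}+\varepsilon\,\mathrm{Id}$.*

Thus the information lost is exactly that carried by the part of $h(\bar X_0)$ which is affine in the noise. The norm in part 2 depends on $(A_0,\Sigma)$, but the resulting estimator satisfies Theorem 8 for every noise.

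*Proof.* Positivity follows from Lemma 12 and (I).

*Part 1.* Let $(c,a)$ range over a finite-dimensional space, with the kernels supported in $(0,L)$. Give the statistician, in addition, the increments of the noise on $[-L,0]$. By Girsanov's theorem, their law under an alternative has relative entropy $O(1/T)$ with respect to their law under the null hypothesis.

Given these increments, $X$ solves an Itô equation whose drift is a Lipschitz functional of its past. Let $Z$ be the residual at $A_0$, continued to $[-L,0]$ by the given increments. The alternative changes the drift by

$$T^{-1/2}\big(h(X)v+c+a*dZ\big)-T^{-1}a*\big(1_{[0,\infty)}h(X)v\big).$$

By Girsanov's theorem [14, Chapter 7] and ergodicity, the log-likelihood ratio is

$$T^{-1/2}\int_0^TS_t\cdot dW_t-\tfrac12\mathbb E|S_0|^2+o_{\mathbb P}(1),\qquad S_t=\Sigma^{-1}\big(h(\bar X_t)v+c+(a*dZ)_t\big).$$

The martingale central limit theorem now gives local asymptotic normality. By the convolution theorem [23, Chapter 8], the covariance of a regular limit is at least the inverse of the efficient information for $v$. This information is the quadratic form $v\mapsto\inf_{c,a}\mathbb E|S_0|^2$. The variables $c+(a*dZ)_0$ are dense in $\mathcal H_0^d$. So the form decreases to $I_*$ as the finite-dimensional space grows.

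*Part 2.* Write $F_j=F_{\psi_j'}$ and

$$\Gamma_j=\int\Sigma^\top\psi_j'(r)\,\mathbb E\big[F_j'(Y_{j,-r})\mid\mathcal F_0\big]\,dr.$$

Apply the Clark–Ocone formula [16, Section 1.3] to $F_j(Y_{j,t})$ and integrate in $t$. The boundary terms are bounded in $L^2$, so (5.6) becomes

$$\sqrt Tm_{j,T}(A_0)=T^{-1/2}\int_0^T(\Gamma_j\circ\tau_s)\cdot dW_s+o_{\mathbb P}(1). \tag{6.1}$$

For every adapted, stationary, square-integrable $\xi$, stationarity gives

$$\mathbb E[\Gamma_j\cdot\Sigma^{-1}\xi_0]=\mathbb E\big[F_j'(Y_{j,0})\,\xi(\psi_j')\big]. \tag{6.2}$$

Let $\mathcal K$ be the orthogonal complement of $\mathcal H_0^d$ in $L^2(\mathcal F_0;\mathbb R^d)$. By (5.3), the real and imaginary parts of the $\Gamma_j$ belong to $\mathcal K$. They span a dense subspace of it. Indeed, let $\eta\in\mathcal K$ be orthogonal to all of them. Then $\xi_t=\Sigma\eta\circ\tau_t$ has finite energy, since we may take $\beta=0$. By (6.2) and Lemma 16, $\eta\in\mathcal H$, and so $\eta=0$.

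By (5.5), (5.7) and (6.1),

$$\sqrt T(\hat A_T-A_0)=T^{-1/2}\int_0^T(\Gamma\circ\tau_s)^\top dW_s+o_{\mathbb P}(1)$$

for a matrix $\Gamma$ with columns in $\mathcal K$. By (5.4) and (6.2), $\mathbb E[\Gamma^\top\Sigma^{-1}h(\bar X_0)]=\mathrm{Id}$. Hence $\mathbb E[\Gamma^\top S_0]=v$ for all $(v,c,a)$, and Le Cam's third lemma [23, Chapter 6] shows that $\hat A_T$ is regular.

Finally, by density we can choose a real-linear map $B$ into $\mathbb V$, depending on finitely many coordinates, such that $\Gamma_B^\top:=B\big((\Gamma_j^\top)_j\big)$ is arbitrarily close in $L^2$ to $(\Sigma^{-1}h^\perp)^\top$. Then both $-BD$ and $\mathbb E[\Gamma_B^\top\Gamma_B]$ are close to $I_*$. Use the squared norm $|Bm|^2+\delta\sum_jw_j|m_j|^2$. As $\delta\to0$, the operator $(D^*D)^{-1}D^*$ in (5.7) converges to $(BD)^{-1}B$. The asymptotic covariance therefore converges to

$$(BD)^{-1}\,\mathbb E[\Gamma_B^\top\Gamma_B]\,(BD)^{-\top},$$

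which is as close to $I_*^{-1}$ as we wish. ∎

## 7. Examples

### 7.1. Fractional noise

Let $Z=\Sigma B^H$, with $\Sigma$ invertible and $H\in(0,1)$. Then $f$ is comparable to $|\omega|^{1-2H}I$, and (N1) holds with $\beta=(2H-1)_+$ and $\gamma=(1-2H)_+$. The upper bound in Theorem 8 also holds. The same is true for finite sums of independent noises of this kind.

Take $d=1$ and

$$b_A(x)=-A_1x+A_2\sin x,\qquad\Theta\subset\{|A_2|<A_1\}.$$

Condition (I) holds exactly when $A_2\ne0$. In that case one and the same estimator recovers both coefficients at rate $\sqrt T$ for all these noises, without using $H$ or $\Sigma$. This includes the linear coefficient $A_1$, which cannot be identified when $A_2=0$. It also includes $H\le1/4$, where in dimension $d\ge2$ there is no canonical rough path lift.

### 7.2. Physical Brownian motion in a magnetic field

The noise in the second experiment of [7] is $dZ=V\,dt$, where $V$ is the stationary solution of

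$$\mu\,dV=-JV\,dt+J\,dW.$$

Here $\mu>0$ is the mass, and $J$ is the identity plus an antisymmetric matrix describing the field. The transfer function is $(i\mu\omega+J)^{-1}J$. So $f$ is comparable to $(1+\omega^2)^{-1}I$, and (N1) holds with $\beta=2$ and $\gamma=0$.

For a contractive family satisfying (I), the estimator $\hat A_T$ is therefore consistent and asymptotically normal for each fixed mass and field. It needs neither a small-mass limit nor a correction term. For the linear drifts used in [7], by contrast, $L(b)=\mathbb R^d$, and Theorem 6 shows that every stable matrix is compatible with the data. In that case some prior information about the noise is indispensable.
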